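\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\mf}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{The classification of Clifford-Wolf homogeneous Finsler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the connected restrictively Clifford-Wolf homogeneous Finsler spaces, and prove that the simply connected ones are Clifford-Wolf homogeneous. The universal cover is a product of a Euclidean space, a compact Lie group and odd-dimensional spheres. The metric is obtained from a Berwald metric by a navigation process in which the wind may depend on the direction. This dependence gives infinite-dimensional families of examples, including reversible Einstein metrics which are not of Berwald type.

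\textbf{Mathematics Subject Classification}: 22E46, 53C30, 53C60.

\textbf{Key words}: Finsler spaces, Clifford-Wolf homogeneity, Killing vector fields of constant length, navigation.
\end{abstract}

\section{Introduction}

The goal of this paper is to classify Clifford-Wolf homogeneous Finsler spaces with no assumption on the type of the metric. An isometry with constant displacement is called a Clifford-Wolf translation (CW-translation). A space is CW-homogeneous if every point can be carried to every other point by such an isometry, and restrictively CW-homogeneous if this is possible for nearby points.

Berestovskii and Nikonorov \cite{BN} proved that the simply connected CW-homogeneous Riemannian manifolds are the products of Euclidean spaces, odd-dimensional round spheres and compact simple Lie groups with bi-invariant metrics. In particular they are symmetric. Deng and Xu \cite{DX2} described the CW-translations of homogeneous Randers spheres, and found CW-homogeneous ones which are not symmetric. They then classified the simply connected CW-homogeneous Randers spaces \cite{DX3}: these arise from the Riemannian list by navigation with a Killing vector field of constant length. They also showed that no further metrics occur on spheres \cite{XD1}, among left invariant $(\alpha,\beta)$-metrics on compact semisimple groups \cite{XD2}, or among certain $(\alpha_1,\alpha_2)$-metrics on compact simple groups \cite{XD3}. The classification for general Finsler metrics is posed as a problem in \cite{DX2,DX3,XD1}.

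Our main result, Theorem \ref{main}, lists all the connected restrictively CW-homogeneous Finsler spaces, and all the simply connected CW-homogeneous ones. The universal covers are the manifolds of \cite{BN}, but there are many more metrics. One starts with an indicatrix which is invariant under the holonomy group of the symmetric metric, and translates \emph{each holonomy orbit by its own vector}, where these vectors are required to commute. On a sphere there is only one orbit, and we recover the Randers metrics of \cite{DX2,XD1}. On any non-flat space of higher rank the translations depend on arbitrary functions. For example, $SU(3)$ carries reversible CW-homogeneous metrics which cannot be obtained from any Berwald metric by ordinary navigation (Section \ref{su3}). As an application we prove, in Section \ref{appl}, the conjectures on $(\alpha_1,\alpha_2)$-metrics made in the introduction of \cite{XD3}. We do not decide which of the multiply connected spaces in our list are CW-homogeneous in the unrestricted sense.

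\section{Preliminary}

All manifolds are connected. Finsler metrics are smooth off the zero section and strongly convex, but need not be reversible. For a tangent vector $y\ne0$ we denote the fundamental tensor by $g_y$ and the Riemann curvature by $R_y$; see \cite{Sh}. A Killing vector field means the generator of a one-parameter group of isometries, and KFCL stands for Killing vector field of constant length. The integral curves of a KFCL are geodesics \cite{DX1}.

\begin{definition}
An isometry $\rho$ of $(M,F)$ is a CW-translation if $d(x,\rho(x))$ does not depend on $x$. The space is CW-homogeneous if for all $x_1,x_2\in M$ some CW-translation maps $x_1$ to $x_2$. It is restrictively CW-homogeneous if each point has a neighborhood such that this holds for all $x_1,x_2$ in it.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.4]{DX3}}]\label{kfcl}
A Finsler space is restrictively CW-homogeneous if and only if it is homogeneous and every tangent vector is a value of a KFCL.
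\end{theorem}

In particular this property passes to the universal cover. The next lemma transfers some Riemannian identities of the kind used in \cite{BN}.

\begin{lemma}\label{curv}
Let $X\neq0$ be a KFCL.

(1) Along each integral curve of $X$ we have $R_X=-A^2$, where $A$ is parallel and skew-symmetric. The conjugate points therefore occur at the multiples of $\pi/\nu$, where $\nu^2$ runs through the nonzero eigenvalues of $R_X$, and they have even multiplicities.

(2) If $U=[X,U']$ for a Killing vector field $U'$, then $R_XU=-\frac14[X,[X,U]]$.

(3) If a Killing vector field $Z$ commutes with $X$ and $g_X(X,Z)$ is constant, then $R_XZ=0$.
\end{lemma}

\begin{proof}
The field $X$ is a KFCL of the Riemannian metric $g_X$. Let $\nabla$ be its Levi-Civita connection, and put $A=\nabla X$, which is skew-symmetric. As $X$ is a geodesic field, $F$ and $g_X$ have the same covariant derivative along $X$ and the same operator $R_X$ \cite[Section 6.2]{Sh}. We have $\nabla_X=\mathcal L_X+A$, and $\mathcal L_X$ commutes with $A$. Thus $A$ is parallel along $X$. Fields commuting with $X$ are Jacobi fields, so $R_X=-A^2$. This proves (1).

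The Jacobi equation for $U'$ reads $(\mathcal L_X+2A)\mathcal L_XU'=0$. Hence $2AU=-[X,U]$, and applying this twice gives (2).

In (3), $Z$ is a Killing field of $g_X$ with $\nabla_XZ=AZ$. So the gradient of $g_X(X,Z)$ is $-2AZ$, and $AZ=0$.
\end{proof}

We use the fundamental theorem of Morse theory for complete Finsler spaces \cite[Chapter 17]{Sh}. If $q$ is a regular value of $\exp_p$, the space of paths from $p$ to $q$ is homotopy equivalent to a cell complex with one cell for each geodesic from $p$ to $q$. The dimension of the cell is the number of conjugate points, counted with multiplicity. The following argument is modeled on those of Bott \cite{Bo} and Crittenden \cite{Cr} for groups and symmetric spaces.

\begin{lemma}\label{morse}
Let $(M,F)$ be simply connected and restrictively CW-homogeneous.

(1) A geodesic segment with no interior conjugate point is minimizing.

(2) $\pi_2(M)=0$, $\pi_3(M)$ is torsion free, and $\pi_4(M)$ is a torsion group.

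(3) If the flag curvature is a positive constant and $\dim M\geq3$, then $M$ is a homotopy sphere.
\end{lemma}

\begin{proof}
The path space $\Omega$ is connected, and by Lemma \ref{curv} all its cells have even dimension. So there is exactly one $0$-cell, and it corresponds to a minimizing geodesic. This proves (1) when the end point is a regular value of $\exp_p$. By Sard's theorem, any segment as in (1) is a limit of segments without conjugate points which end at regular values. So (1) holds in general.

Next, $\Omega$ is simply connected, $\pi_2(\Omega)=H_2(\Omega)$ is free, and $H_3(\Omega)=0$. The rational Hurewicz map of a loop space is injective (Cartan-Serre), so $\pi_3(\Omega)$ is a torsion group. This is (2).

In (3) the dimension of each cell is a multiple of $\dim M-1$. Hence $M$ is closed and $(\dim M-1)$-connected.
\end{proof}

Finally we recall the classification of homogeneous spheres, in the form that we need.

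\begin{theorem}[\cite{MS,Bor,Br}]\label{spheres}
Let a compact connected simple Lie group act transitively on an odd-dimensional homotopy sphere, with isotropy groups of positive dimension. Up to a finite kernel, the action is equivalent to the standard linear action of $SO(2n)$ or $SU(n)$ with $n\geq3$, or of $Sp(n)$ with $n\geq 2$, or to the spin action of $Spin(7)$ on $S^7$ or of $Spin(9)$ on $S^{15}$.
\end{theorem}

The diffeomorphisms commuting with these actions are the unit scalars. They form the group $U(1)$ for $SU(n)$, $Sp(1)$ for $Sp(n)$, and $\{\pm1\}$ in the other cases.

\section{Navigation metrics on products of groups and spheres}\label{model}

Let $K$ be a compact simply connected Lie group. For $1\le j\le s$ let $\mathbb S_j$ be the unit sphere of $\mathbb F_j^{n_j}$, where $\mathbb F_j=\mathbb C$ or $\mathbb H$ and $n_j\geq2$. Any of the factors below may be absent. Put
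\begin{align*}
M_0&=\R^a\times K\times\textstyle\prod_j\mathbb S_j,\\
G_0&=\R^a\times K\times\textstyle\prod_jU(n_j,\mathbb F_j),\\
C&=\R^a\times K\times\textstyle\prod_jU(1,\mathbb F_j).
\end{align*}
The group $G_0$ acts transitively on $M_0$ from the left. The group $C$ acts freely and properly from the right, and the two actions commute. The tangent space at $o=(0,e,e_1,\dots,e_1)$ is
$$V=\R^a\oplus V',\qquad V'=\mf k\oplus\textstyle\bigoplus_jT_{e_1}\mathbb S_j .$$
Evaluation at $o$ identifies the Lie algebra of $C$ with the subspace $\mf c=\R^a\oplus\mf k\oplus\bigoplus_j\mathrm{Im}\,\mathbb F_j$ of $V$. The holonomy group of the symmetric space $M_0$ is
$$\Phi=\Ad(K)\times\textstyle\prod_jSO(T_{e_1}\mathbb S_j).$$

\begin{definition}
A navigation datum $(F_0,\omega)$ consists of a $\Phi$-invariant Minkowski norm $F_0$ on $V$, with indicatrix $S_0$, and a smooth map $\omega:S_0\to\mf c\cap V'$, such that

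(1) $\omega$ is constant on each $\Phi$-orbit;

(2) any two values of $\omega$ commute in $\mf c$;

(3) $S=\{v+\omega(v)\mid v\in S_0\}$ is the indicatrix of a Minkowski norm.
\end{definition}

Condition (3) holds whenever $\omega$ is $C^2$-small. The isotropy group of $G_0$ lies in $\Phi$ and fixes $\mf c$ pointwise, so it preserves $S$. Thus $S$ defines a $G_0$-invariant Finsler metric $F_0^\omega$ on $M_0$. For $\omega=0$ it is one of the Berwald metrics of Szab\'o \cite{Sz}. For constant $\omega$ it is obtained from that metric by ordinary navigation with a Killing vector field, as studied in \cite{FM}.

\begin{proposition}\label{construct}
Let $\Gamma$ be a discrete subgroup of $C$ whose adjoint action fixes every value of $\omega$. Then $\Gamma$ acts by isometries, and $(M_0,F_0^\omega)/\Gamma$ is restrictively CW-homogeneous.
\end{proposition}

\begin{proof}
Suppose $c\in C$ fixes the values of $\omega$. Regard $c$ also as an element of $G_0$, using scalar matrices. The map $x\mapsto c^{-1}xc$ fixes $o$. Its differential lies in $\Phi$ and equals $\Ad(c^{-1})$ on $\mf c$, so it preserves $S$. Since the right action of $c$ commutes with $G_0$, it is an isometry. This applies to the elements of $\Gamma$, and to $\exp t\omega(v)$ for each $v\in S_0$. So $\omega(v)$ is the value at $o$ of a Killing field $W$ which commutes with $G_0$ and $\Gamma$.

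There is a $Y\in\mf g_0$ with $Y(o)=v$ whose components on the spheres satisfy $Y_j^2=-|v_j|^2$. Indeed, after applying the isotropy group we have $v_j=e_1q+e_2r$ with $q$ imaginary and $r$ real, and we can take
$$Y_j=\begin{pmatrix}q&-r\\ r&-q\end{pmatrix}\oplus\sqrt{-1}\,|v_j|I_{n_j-2}.$$
The value at $o$ of any $G_0$-conjugate of $Y+W$ lies in $\Phi v+\omega(v)\subset S$. Hence $Y+W$ is a KFCL with value $v+\omega(v)$. It descends to the homogeneous space $M_0/\Gamma$, and Theorem \ref{kfcl} applies.
\end{proof}

Our main theorem says that there are no other examples.

\begin{theorem}\label{main}
(1) A Finsler space is restrictively CW-homogeneous if and only if it is isometric to one of the spaces $(M_0,F_0^\omega)/\Gamma$ of Proposition \ref{construct}.

(2) A simply connected Finsler space is CW-homogeneous if and only if it is restrictively CW-homogeneous, that is, if and only if it is isometric to some $(M_0,F_0^\omega)$.
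\end{theorem}

The proof occupies Sections \ref{generic} and \ref{global} and the Appendix.

\section{Reversible CW-homogeneous metrics on $SU(3)$}\label{su3}

Before the proof we look at an example. Let $F_0$ be the bi-invariant Euclidean norm on $\mf{su}(3)$, fix $u\neq0$ in $\mf{su}(3)$, and put
$$\omega(v)=\varepsilon\det(\sqrt{-1}\,v)\,u,$$
with $\varepsilon>0$ small. By Theorem \ref{main}, $F=F_0^\omega$ is CW-homogeneous.

\begin{proposition}
The metric $F$ is reversible and Einstein. It is not a Berwald metric, and it is not obtained from a Berwald metric by navigation with any vector field.
\end{proposition}

\begin{proof}
It is reversible because $\omega$ is odd. Let $v\in S_0$ be regular and $y=v+\omega(v)$. Apply Lemma \ref{curv} to the field $Y+W$ above. On the $6$-dimensional space $[v,\mf{su}(3)]$ we get $R_y=-\frac14(\ad v)^2$, while the rank of $R_y$ is even and less than $8$. So $\mathrm{Ric}(y)=-\frac14\mathrm{tr}(\ad v)^2$ is a positive constant on $S$, and $F$ is Einstein.

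The Ricci curvature of a Berwald metric is quadratic, so if $F$ were Berwald then $S$ would be an ellipsoid. Take a Cartan subalgebra containing $u$. Its intersection with $S$ passes through the six points of the unit circle where $\det v=0$, but is not that circle. So it is not an ellipse, and $F$ is not Berwald.

Finally, suppose the indicatrices of $F$ are translates of those of a Berwald metric. The linear parallel transports of that metric map them to translates of one another. As they are all centered at $0$, these transports preserve $F$. Then $F$ is Berwald, a contradiction.
\end{proof}

Locally symmetric Finsler spaces are Berwald \cite{MT}. So the failure of local symmetry discovered in \cite{DX2} also occurs for reversible metrics.

\section{Generic Killing vector fields of constant length}\label{generic}

From now on $(M,F)$ is restrictively CW-homogeneous, and $M=\widetilde M/\Gamma$, where $\widetilde M$ is the universal cover. Let $\mathcal K$ be the set of nonzero KFCLs of $M$. Its span $\mf g$ is an ideal in the Lie algebra of the isometry group. A Killing field is determined by its values on a suitable finite set, so the KFCLs of length $1$ form a compact set. This set is invariant under conjugation and spans $\mf g$. Hence $\mf g$ has an invariant inner product $\langle\,,\rangle$, and
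$$\mf g=\mf z\oplus\mf g_1\oplus\dots\oplus\mf g_r,$$
with $\mf z$ central and each $\mf g_i$ compact and simple. We write $X_i$ for the $\mf g_i$-component of $X$.

The simply connected group $G=\exp\mf z\times\prod G_i$ acts transitively on $\widetilde M$ and commutes with $\Gamma$. Write $\widetilde M=G/H$, with base point $o$. Then $H$ is connected, and $\mf h$ contains no nonzero ideal of $\mf g$. Let $\pr:\mf g\to V=\mf g/\mf h$ be the evaluation at $o$. Put $V_i=\pr\mf g_i$ and $\mf h_i=\mf h\cap\mf g_i$, and let $H_i$ be the identity component of $H\cap G_i$.

Identify $V^*$ with $\mf h^\perp$. The Legendre map $y\mapsto\xi_y=dF_y$ is an $H$-equivariant diffeomorphism from the indicatrix $S\subset V$ onto the dual indicatrix $S^*$, which is also strongly convex. An element $X\in\mf g$ is a KFCL of length $1$ exactly when
$$N_X=\pr(\Ad(G)X)$$
is contained in $S$. Roots are regarded as real linear forms on a Cartan subalgebra, and $\mf r_\alpha\subset\mf g$ is the root plane of $\pm\alpha$.

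\begin{lemma}\label{hess}
Let $X\in\mathcal K$ have length $1$, and put $y=\pr X$, $\xi=\xi_y$. Then $[X,\xi]=0$. For any Cartan subalgebra containing $X$ and $\xi$, the following hold.

(1) $\alpha(X)\alpha(\xi)\geq0$ for each root $\alpha$.

(2) $\mf h\cap[X,\mf g]$ is the sum of the planes $\mf r_\alpha$ with $\alpha(X)\neq0=\alpha(\xi)$.

(3) The subspaces $\pr[X,\mf g_i]$ are mutually $g_y$-orthogonal.
\end{lemma}

\begin{proof}
Differentiate $F(\pr\Ad(\exp tU)X)=1$ at $t=0$. The first derivative gives $\langle\xi,[U,X]\rangle=0$ for all $U\in\mf g$, so $[X,\xi]=0$. The second derivative gives
$$g_y(\pr[U,X],\pr[U,X])=\langle[U,\xi],[U,X]\rangle=\sum_{\alpha>0}\alpha(X)\alpha(\xi)|U_\alpha|^2,$$
where $U_\alpha$ is the $\mf r_\alpha$-component of $U$. All three assertions follow.
\end{proof}

\begin{lemma}\label{minuscule}
Let $X\in\mathcal K$ have length $1$, with $X_i\neq0$, and suppose $\mf h_i\neq0$. Choose simple roots of $\mf g_i$ for which $X_i$ is dominant. Then exactly one of them is nonzero on $X_i$, and it has coefficient $1$ in the highest root.
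\end{lemma}

\begin{proof}
By Lemma \ref{morse}(2), $H$ is simply connected, so $\pi_3(H)$ is free with one generator for each simple factor. By the same lemma $\pi_3(H)\to\pi_3(G)$ is injective with torsion free cokernel. The compact connected normal subgroup $H_i$ is a product of simple factors of $H$, and each of them therefore has Dynkin index $1$ in $G_i$. An $\mf{su}(2)$ belonging to a long root of such a factor also has index $1$ in $\mf g_i$, and so belongs to a long root of $\mf g_i$ \cite{Dy}. Thus $\mf h_i$ contains the subalgebra $\mf s=\R\theta^\vee+\mf r_\theta$ of a long root $\theta$ of $\mf g_i$.

The normalizer of $\mf s$ in $\mf g_i$ is the fixed algebra of the involution $\Ad(\exp\pi\theta^\vee)$, whose $(-1)$-eigenspace is $\mf p=\sum_{\beta(\theta^\vee)=1}\mf r_\beta$. Since $\mf g_i$ is simple and $\mf g_i\neq\mf s$, the normalizer acts irreducibly on $\mf p$, and $\mf p$ generates $\mf g_i$.

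Conjugate $X$ so that $X_i$ and $\theta^\vee$ lie in one closed Weyl chamber. Then $\theta$ is the highest root. Let $\mf u\subset\mf p$ be the sum of the planes $\mf r_\beta$ with
$$\beta(\theta^\vee)=1,\qquad 0<\beta(X)<\theta(X).$$
It is defined by the joint eigenvalues of $\ad\theta^\vee$ and $\ad X$, so it does not depend on the Cartan subalgebra containing $\theta^\vee$ and $X$. Suppose the lemma is false. Grade the roots by the sum of their coefficients at the simple roots which are nonzero on $X$. Then $\theta$ has degree at least $2$, so it is the sum of two roots of positive degree. Hence $\mf u\neq0$.

The element $\theta^\vee\in\mf h$ commutes with $X$, and hence with $\xi=\xi_{\pr X}$. Take a Cartan subalgebra containing all three. We have $\theta(\xi)=0$, because $\xi\perp\mf h$. For $\beta$ as above, both $\beta$ and $\theta-\beta$ are roots which are positive on $X$. Lemma \ref{hess}(1) then forces $\beta(\xi)=0$, and Lemma \ref{hess}(2) gives $\mf u\subset\mf h$.

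The same argument applies to the pair $(\Ad(g)\theta^\vee,\Ad(g)X)$ for any $g\in G_i$ normalizing $\mf s$, and gives $\Ad(g)\mf u\subset\mf h$. Therefore $\mf p\subset\mf h$, and so $\mf g_i\subset\mf h$. This is a contradiction.
\end{proof}

For $X\in\mathcal K$, let $\mf z_X$ be the center of the centralizer of $X$ in $\mf g$. Let $P_X$ be the space of all $Z\in\mf z_X$ for which the function $g_X(X,Z)$ is constant. Equivalently, $dF_{\pr\Ad(g)X}(\pr\Ad(g)Z)$ is independent of $g\in G$. We call $X$ \emph{generic} if
\begin{equation}\label{gen}
V=\pr P_X+\pr[X,\mf g].
\end{equation}

\begin{lemma}\label{dense}
The values $\pr X$ of the generic KFCLs of length $1$ are dense in $S$.
\end{lemma}

\begin{proof}
Let $\sigma$ be an open face of a fixed Weyl chamber, so that $T_X\sigma=\mf z_X$ for $X\in\sigma$. The functions $f_g(X)=F(\pr\Ad(g)X)-F(\pr X)$ on $\sigma$ vanish on $\mathcal K\cap\sigma$ and are smooth near it. At a point $X$ of this set, $P_X=\bigcap_g\ker df_g$.

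Let $\mathcal K_{\sigma,l}$ be the part of $\mathcal K\cap\sigma$ where $\dim P_X=l$. Near any of its points, finitely many of the $f_g$ with independent differentials cut out an $l$-dimensional submanifold $Q$ containing all nearby points of $\mathcal K\cap\sigma$. For $X\in Q\cap\mathcal K_{\sigma,l}$ we have $P_X\subset T_XQ$, hence $P_X=T_XQ$. Countably many such $Q$ cover $\mathcal K_{\sigma,l}$.

Consider the maps $G\times Q\to V$, $(g,X)\mapsto\pr X'$, where $X'=\Ad(g)X$. When $X\in\mathcal K_{\sigma,l}$, the image of the differential is $\pr P_{X'}+\pr[X',\mf g]$. By Sard's theorem, the values of the non-generic elements form a null set. Since $\pr\mathcal K=V\setminus\{0\}$ and genericity is invariant under positive scaling, the lemma follows.
\end{proof}

The next lemma is the central step.

\begin{lemma}\label{sphere}
Let $X$ be a generic KFCL of length $1$. Choose simple roots for which $X$ is dominant, and let $\alpha$ be one of them with $\alpha(X)>0$. Let $L\subset G$ be the connected subgroup of maximal rank whose simple roots are $\alpha$ and those vanishing on $X$. Put
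$$N=\pr(\Ad(L)X),\qquad D=\pr(\mf l^\perp)+\pr(P_X\cap\ker\alpha),\qquad B=\xi_{\pr X}+D^\perp,$$
where $D^\perp\subset V^*$ is the annihilator. If $N$ is not a point, the Legendre map sends $N$ onto $S^*\cap B$, and this is a sphere of positive even dimension.
\end{lemma}

\begin{proof}
For $X'\in\Ad(L)X$ put $\varphi(X')=\xi_{\pr X'}$. This element commutes with $X'$, so it lies in $\mf l$. Each $Z\in P_X\cap\ker\alpha$ is central in $\mf l$, so $\langle\varphi(X'),Z\rangle$ is independent of $X'$. Hence $\varphi$ takes its values in $S^*\cap B$. Its image is connected and is not a point. Thus $B$ meets the interior of the dual unit ball, and $S^*\cap B$ is a smooth sphere of positive dimension.

Let $m=\dim\pr[X,\mf l]$ be the rank of $\varphi$ at $X$. Since $[X,\mf g]=[X,\mf l]+\mf l^\perp$, condition \eqref{gen} gives $\dim B\leq m+1$. So the sphere $S^*\cap B$ has dimension exactly $m$.

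The rank of $\varphi$ at any $X'$ is $\dim\pr[X',\mf l]$. A Cartan subalgebra containing $X'$ lies in $\mf l$, so $[X',\mf l]$ is a sum of root planes. By Lemma \ref{hess}(2) the rank is therefore even. So $m$ is even, and the rank at each critical point is at most $m-2$. The image of the critical set under $\pr$ is thus a compact semialgebraic set of dimension at most $m-2$. It follows that the regular values of $\varphi$ form a connected dense subset of $S^*\cap B$. The image of $\varphi$ meets this subset in a nonempty open and closed set. Hence $\varphi$ is onto.
\end{proof}

\begin{proposition}\label{factor}
Let $X$ be a generic KFCL of length $1$ with $X_i\neq0$. Put $O_i=\Ad(G_i)X_i$ and $N_i=\pr O_i$.

(1) If $\mf h_i=0$, then $X_i$ is a regular element of $\mf g_i$.

(2) If $\mf h_i\neq0$, then $G_i/H_i$ is one of the spheres of Theorem \ref{spheres}, and $N_i$ is a round hypersphere of $V_i$ for the standard metric. Its center is fixed by $H_i$, and is $0$ unless the action is that of $SU(n)$ on $S^{2n-1}$.
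\end{proposition}

\begin{proof}
(1) Otherwise, since the Dynkin diagram of $\mf g_i$ is connected, some simple root $\alpha$ with $\alpha(X)>0$ is adjacent to one vanishing on $X$. Then $\Ad(L)X$ is a compact symplectic manifold of dimension at least $4$, on which $\pr$ is injective. By Lemma \ref{sphere} it is homeomorphic to a sphere, which is impossible.

(2) Apply Lemma \ref{sphere} to the simple root $\alpha$ given by Lemma \ref{minuscule}. Here $\mf g_i\subset\mf l$, and $N=c+N_i$ with $c=\pr(X-X_i)$. The set $N_i$ affinely spans $V_i\neq0$, so it is a sphere of even dimension $m>0$.

We first show that $\dim V_i=m+1$. Let $T_i$ be a maximal torus of $H_i$, and let $\mf y$ be its centralizer in $\mf g_i$. The fixed space of $T_i$ in $V_i$ is the compact Lie algebra $\mf q=\mf y/\mf t_i$. Put $b=\dim V_i-\dim\mf q$. The torus $T_i$ acts trivially on $V/V_i$, on $c$ and on $D$. So $B$ is $T_i$-invariant, and its fixed set is an affine subspace of codimension $b$. By averaging, this subspace meets the interior of the dual unit ball. Hence the fixed set $N_i^{T_i}$ is a sphere of dimension $m-b$.

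On the other hand $N_i^{T_i}=\pr(O_i\cap\mf y)$. Indeed, let $u\in N_i$ be fixed. Some Cartan subalgebra of $\mf g_i$ contains both $\mf t_i$ and the $\mf g_i$-component of $\xi_{c+u}$. The function $\xi_{c+u}$ attains its maximum on $O_i$ at a point of this subalgebra. That point projects to $u$, since $S$ is strictly convex.

Every Cartan subalgebra of $\mf y$ is one of $\mf g_i$, and it is affinely spanned by its finite intersection with $O_i$. So $N_i^{T_i}$ is a nonempty finite union of adjoint orbits of $\mf q$, and it affinely spans $\mf q$. If $m=b$, it consists of two points and $\dim\mf q=1$. If $m>b$, it is a single adjoint orbit which is a sphere, so $m-b=2$ and $\dim\mf q=3$. In both cases $\dim V_i=m+1$.

Now $N$ is an $m$-sphere inside the $m$-sphere $S\cap(c+V_i)$, so the two coincide. Thus $N_i$ is a smooth strongly convex $H_i$-invariant hypersurface of $V_i$. It surrounds $0$, because $O_i$ has barycenter $0$. It therefore defines an invariant Finsler metric on the simply connected space $G_i/H_i$, for which the elements of $O_i$ are KFCLs in all directions. By Lemma \ref{minuscule}, $(\ad X')^2=-\alpha(X)^2$ on $[X',\mf g_i]$ for $X'\in O_i$. By Lemma \ref{curv}(2), the flag curvature of this metric is $\alpha(X)^2/4$ whenever the flagpole is a regular value of $O_i\to N_i$. By continuity it is constant. Lemma \ref{morse}(3) and Theorem \ref{spheres} now identify $G_i/H_i$.

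For the last assertion we use an argument from \cite{DX2,XD1}. In each of the linear actions, a maximal torus splits the space into planes with weights $\pm\lambda_1,\pm\lambda_2,\dots$, and the Weyl group permutes the planes transitively. We may assume that $X_i$ is tangent to this torus and that the base point lies in the first plane. The Weyl orbit of $X_i$ then projects into a line, which meets $N_i$ in at most two points. So $\lambda_1$ takes at most two values on this orbit. For $SU(n)$ this means that $X_i=t\sqrt{-1}\,I+Y$, with $t\in\R$ and $Y^2$ a negative scalar. In the other cases all the $\pm\lambda_j$ are conjugate, and $X_i^2$ is itself a scalar. So $N_i$ lies in a round hypersphere with the stated center, and must be equal to it.
\end{proof}

We call $I=\{i\mid X_i\neq0\}$ the \emph{support} of $X$.

\begin{proposition}\label{product}
If $I$ is the support of a generic KFCL, then the sum $V'_I=\sum_{i\in I}V_i$ is direct, and $V=\pr\mf z+V'_I$.
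\end{proposition}

\begin{proof}
Let $X$ be generic of length $1$ with support $I$. The second assertion follows from \eqref{gen}, since $\mf z_X+[X,\mf g]\subset\mf z+\sum_{i\in I}\mf g_i$.

For any choice of $y_i\in N_i$, $i\in I$, the point $y=\pr X_{\mf z}+\sum y_i$ lies in $S$. By Lemma \ref{hess}(3), the spaces $T_{y_i}N_i$ are $g_y$-orthogonal when the $y_i$ are regular values of $O_i\to N_i$. By continuity they are always $g_y$-orthogonal.

Every vector of $V_i$ is tangent to $N_i$ somewhere. This is clear for a hypersphere. For a regular adjoint orbit it holds because every vector of $\mf g_i$ is orthogonal to some Cartan subalgebra, by Kostant's convexity theorem \cite{Ko2}. So any vectors $u_i\in V_i$ are mutually orthogonal for a suitable $g_y$, and $\sum u_i=0$ implies that all $u_i=0$.
\end{proof}

\section{The indicatrix of a CW-homogeneous space}\label{global}

Let $\mathcal I$ be the finite set of supports of generic KFCLs, and let $I\in\mathcal I$. Choose $\mf z_0\subset\mf z$ which projects isomorphically onto a complement of $V_I'$. By Proposition \ref{product}, the group $G'=\exp\mf z_0\times\prod_{i\in I}G_i$ is transitive on $\widetilde M$, with isotropy algebra $\bigoplus_{i\in I}\mf h_i$. As $\widetilde M$ is simply connected,
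$$\widetilde M=\R^a\times\prod_{i\in I}G_i/H_i .$$
This is a manifold $M_0$ as in Section \ref{model}, where $K$ is the product of the $G_i$ with $i\in I$ and $\mf h_i=0$. On the spheres of type $SU(n)$ and $Sp(n)$ we use the natural scalars, and on the others we use any orthogonal complex structure. Denote the holonomy group by $\Phi_I\subset GL(V_I')$.

Every $i$ with $\mf h_i\neq0$ belongs to $I$, since a nonzero field commuting with $G'$ has no zero. Let $\mf w\subset V$ be the sum of $\pr\mf z$ and of the $H_i$-fixed lines in those $V_i$ which belong to spheres of type $SU(n)$. It does not depend on $I$. The groups $\Gamma$ and $\exp\mf z$ commute with $G'$, so they act as subgroups of $C$. It follows that
\begin{equation}\label{w}
\text{$\mf w$ is an abelian subalgebra of $\mf c$, fixed pointwise by $\Ad(\Gamma)$.}
\end{equation}
Moreover $\mf w=\R^a\oplus(\mf w\cap V'_I)$, and $\mf w$ has no component along the spheres of type $SO(2n)$, $Spin(7)$ or $Spin(9)$.

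By \eqref{w}, $\mf w$ lies in a subspace $\mf a=\R^a\oplus\mf a'$, where $\mf a'$ is the sum of a Cartan subalgebra of $\mf k$ and of one tangent line for each sphere. The space $\mf a'$ carries the root system of the symmetric space $M_0$, with a factor $A_1$ for each sphere. The $\Phi_I$-orbits meet $\mf a'$ in the orbits of its Weyl group $\mathcal W$. Since $\mf g'$ is an ideal and $\mf g'+\mf h=\mf g$, we have
$$k:=\dim\mf a=\rk\mf g'-\rk(\mf h\cap\mf g')=\rk\mf g-\rk\mf h.$$
So the dimension $d=\dim V-k$ of the regular $\Phi_I$-orbits does not depend on $I$. The other orbits have dimension at most $d-2$. If $d=0$, then $\widetilde M$ is a Minkowski space, $\Gamma$ consists of translations, and Theorem \ref{main} is clear. We assume $d>0$.

An \emph{$I$-sheet} is a subset of $S$ of the form $w+\Phi_Iv$, with $w\in\mf w$ and $v\in V'_I$. It is \emph{regular} if its dimension is $d$. Let $\mathcal K_I$ be the closure of the set of conjugates of the generic KFCLs of length $1$ with support $I$. This is a compact subset of $\mathcal K$. By Proposition \ref{factor}, $N_X$ is a regular $I$-sheet for these generic $X$. Taking limits, $N_X$ is an $I$-sheet for every $X\in\mathcal K_I$. By Lemma \ref{dense}, the compact sets $\pr\mathcal K_I$, $I\in\mathcal I$, cover $S$. We must show that a single $I$ is enough to describe $S$.

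\begin{lemma}\label{leaf}
Let $X\in\mathcal K_I$ and suppose $N_X$ is regular. Then $T_yN_X$ is the image of $R_y$ for all $y\in N_X$, and the spectrum of $R_y$ is constant on $N_X$.
\end{lemma}

\begin{proof}
If $y=\pr Y$ with $Y$ generic of length $1$, then by \eqref{gen} and Lemma \ref{curv} the image of $R_y$ is $\pr[Y,\mf g]\subset T_yN_Y$. By Lemma \ref{dense}, the rank of $R_y$ is therefore at most $d$ on all of $S$.

Let $p$ be the polynomial whose roots are the nonzero eigenvalues of $-\frac14(\ad X)^2$. By Lemma \ref{curv}(2), $p(R_y)$ vanishes on $T_yN_X$ when $y$ is a regular value of $\Ad(G)X\to N_X$, and by continuity for all $y\in N_X$. So $T_yN_X$ lies in the image of $R_y$, and equals it by the rank bound. The spectrum of $R_y$ then lies in a fixed finite set, so it is constant on the connected set $N_X$.
\end{proof}

Fix $I$ for the moment and put $\Sigma=S\cap\mf a$. For a root $\alpha$ of $\mf a'$ and $y\in\Sigma$, the line $y+\R\alpha^\vee$ meets $\Sigma$ again at a point $y-\tau_\alpha(y)\alpha^\vee$, where $\tau_\alpha(y)=0$ if the line is tangent. Write $F^2(y-t\alpha^\vee)-1=t\psi(y,t)$. Then $\tau_\alpha(y)$ is the unique zero of the increasing function $\psi(y,\cdot)$. Near this zero $\psi$ is smooth with $\partial_t\psi>0$, and $\psi(y,0)=-2g_y(y,\alpha^\vee)$. Consequently:
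\begin{itemize}
\item[(a)] $\tau_\alpha$ is smooth on $\Sigma$, and has the sign of $\xi_y(\alpha^\vee)$.
\item[(b)] At a zero of $\tau_\alpha$, $d\tau_\alpha$ is a positive multiple of $g_y(\cdot,\alpha^\vee)$.
\end{itemize}
A sheet $w+\Phi_Iv$ with $v\in\mf a'$ contains both $w+v$ and $w+v-\alpha(v)\alpha^\vee$. Hence
\begin{equation}\label{chord}
\alpha(v)=0\quad\text{or}\quad\alpha(v)=\tau_\alpha(w+v).
\end{equation}

\begin{lemma}\label{one}
There is an $I\in\mathcal I$ such that the regular $I$-sheets cover a dense subset of $S$.
\end{lemma}

\begin{proof}
Let $E$ be the union of the non-regular sheets, over all $I\in\mathcal I$. It is compact. Consider a non-regular sheet $w+\Phi_Iv$ with $v\in\mf a'$ dominant, and let $J\neq\emptyset$ be the set of simple roots vanishing on $v$. Define a smooth map $v_J:\Sigma\to\mf a'$ by $\alpha(v_J)=0$ for $\alpha\in J$, and $\alpha(v_J)=\tau_\alpha$ for the other simple roots. The stabilizer $\Phi^J$ of $v$ depends only on $J$ and fixes all values of $v_J$. By \eqref{chord}, the sheet lies in the image of
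$$\Sigma\times\Phi_I/\Phi^J\to V,\qquad(y,\phi)\mapsto y-v_J(y)+\phi v_J(y).$$
There are finitely many such maps, and their domains have dimension at most $(k-1)+(d-2)=\dim S-2$. So $S\setminus E$ is connected and dense.

Call $I$ and $I'$ equivalent if $V'_I=V'_{I'}$ and the groups $\Phi_I$, $\Phi_{I'}$ have the same orbits. They then have the same sheets. We claim that $I$ and $I'$ are equivalent if $\pr\mathcal K_I$ and $\pr\mathcal K_{I'}$ meet outside $E$. Granting this, the connectedness of $S\setminus E$ shows that it is covered by the sets $\pr\mathcal K_I$ of a single equivalence class, which proves the lemma.

Suppose that regular sheets $N_X$ and $N_{X'}$ meet, where $X\in\mathcal K_I$ and $X'\in\mathcal K_{I'}$. The image of $R_y$ is a smooth distribution on the open subset of $S$ where its rank is $d$. By Lemma \ref{leaf}, both sheets are compact connected $d$-dimensional integral manifolds of it. So they coincide:
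$$N=w+\Phi_Iv=w'+\Phi_{I'}v'.$$
Comparing affine hulls, we get $V_I'=V'_{I'}$. The affine transformations of the hull which preserve $N$ form a compact group. This group has a fixed point, which must equal both $w$ and $w'$, and it preserves an inner product on $V'_I$.

The summands $V_i$ are inequivalent irreducible $\Phi_I$-modules, so this inner product is an orthogonal sum of standard ones. Taking $v\in\mf a'$, the normal space of $\Phi_Iv$ at $\phi v$ is then $\phi\mf a'$. For $u\in\mf a'$, the derivative of the normal field $\phi v\mapsto\phi u$ is orthogonal to $\phi\mf a'$, so this field is parallel in the normal bundle. Thus the $\Phi_I$-orbits are exactly the sets $\{x+\nu(x)\mid x\in N-w\}$, where $\nu$ is a parallel normal field. The same description holds for $\Phi_{I'}$, and the claim follows.
\end{proof}

Fix $I$ as in Lemma \ref{one}, and let $\Phi=\Phi_I$ act trivially on $\R^a$. The following lemma is proved in the Appendix.

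\begin{lemma}\label{smooth}
There are a $\Phi$-invariant Minkowski norm $F_0$ on $V$, with indicatrix $S_0$, and a smooth map $\omega:S_0\to\mf w\cap V'_I$, constant on $\Phi$-orbits, such that $S=\{v+\omega(v)\mid v\in S_0\}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
(1) One direction is Proposition \ref{construct}. For the other, Lemma \ref{smooth} and \eqref{w} show that $(F_0,\omega)$ is a navigation datum, and that $\Gamma$ is a discrete subgroup of $C$ fixing the values of $\omega$.

The metric $F_0^\omega$ is $G'$-invariant. Indeed, all factors of $G'$ act through $G_0$, except those for the spheres of type $SO(2n)$, $Spin(7)$ or $Spin(9)$. Along such a sphere $\omega$ has no component, so $S$ is $SO(V_i)$-invariant and all rotations of the sphere preserve $F_0^\omega$. Now $F$ and $F_0^\omega$ are $G'$-invariant metrics on $\widetilde M$ which agree at $o$. So they are equal.

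(2) Let $M$ be simply connected and restrictively CW-homogeneous, and let $x\in M$. Let $y\in S$ be the initial vector of a minimizing geodesic from $o$ to $x$, of length $\ell$. By Lemma \ref{dense} and compactness, $y=\pr X$, where $X$ is a limit of generic KFCLs of length $1$. By Lemma \ref{leaf} and continuity, the spectrum of $R_{X(p)}$ does not depend on $p\in M$. By Lemma \ref{curv}(1), all integral curves of $X$ then have their conjugate points at the same times. The curve from $o$ has none in $(0,\ell)$. By Lemma \ref{morse}(1), all the curves are minimizing on $[0,\ell]$. Hence $\exp(\ell X)$ is a CW-translation which maps $o$ to $x$. As $M$ is homogeneous, it is CW-homogeneous. The converse is trivial.
\end{proof}

\section{Left invariant $(\alpha_1,\alpha_2)$-metrics}\label{appl}

A left invariant metric on a Lie group $K$ is an $(\alpha_1,\alpha_2)$-metric if its norm on $\mf k$ is a function of two positive semidefinite quadratic forms $q_1,q_2$. Here $q_1+q_2$ is definite, and the ranks satisfy $n_1,n_2\geq2$ and $n_1+n_2=\dim\mf k$. The following statement is the stronger of the two conjectures in the introduction of \cite{XD3}. It is proved there when the kernel of $q_1$ is a Cartan subalgebra or a $2$-dimensional abelian subalgebra.

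\begin{theorem}
A restrictively CW-homogeneous left invariant $(\alpha_1,\alpha_2)$-metric on a compact connected simple Lie group $K$ is Riemannian.
\end{theorem}

\begin{proof}
By \cite{OT}, applied to the averaged Riemannian metric, the connected isometry group consists of products of left and right translations. By Proposition \ref{product}, $\bigoplus_{i\in I}\mf g_i$ is then the algebra of all left or of all right translations. So $\Phi=\Ad(K)$.

Let $w+O$ be a regular sheet, where $O$ is a regular adjoint orbit. Let $\mathcal J$ be the ideal of complex polynomials on $\mf k$ generated by the homogeneous invariants of positive degree. By Kostant \cite{Ko1}, $\mathcal J$ is prime and contains the leading form of every polynomial vanishing on $O$. Its elements of degree at most $2$ are the multiples of the Killing form $\kappa$.

The functions $q_1(w+x)$ and $q_2(w+x)$ map $O$ into a curve, so they satisfy a polynomial relation on $O$. Factoring the top degree part of the relation, we find a nontrivial linear combination of $q_1$ and $q_2$ in $\mathcal J$. Hence $\kappa=b_1q_1+b_2q_2$ with $b_1b_2\neq0$.

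Since $\kappa$ is constant on $O$, we now get a polynomial relation on $O$ between $q_1(w+x)$ and $\kappa(w,x)$. Suppose $w\neq0$. The same argument, with weights $2$ and $1$, shows that a nontrivial combination of $q_1$ and $\kappa(w,\cdot)^2$ is a multiple of $\kappa$. This is impossible, because every nonzero combination of $q_1$ and $\kappa$ has rank at least $2$. So $w=0$ for all regular sheets, and $S$ is $\Ad(K)$-invariant.

The connected symmetry group of $S$ in $SO(\kappa)$ thus contains the irreducible group $\Ad(K)$. It also contains $SO(n_1)\times SO(n_2)$, which is a maximal connected subgroup since $\dim\mf k\neq4$. So it is $SO(\kappa)$, and $S$ is a round sphere.
\end{proof}

\section{Appendix: smoothness of the navigation datum}

Here we prove Lemma \ref{smooth}, keeping the notation of Section \ref{global}.

By Lemma \ref{one} and compactness, every point of $S$ lies on a sheet which is a limit of regular sheets. Move the $\R^a$-component of its center into the orbit, and write such a sheet as $w+\Phi v$ with $w\in\mf w\cap V_I'$ and $v\in\mf a$. It meets $\Sigma$ in the points $w+\sigma v$, $\sigma\in\mathcal W$. For regular sheets \eqref{chord} gives
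$$\alpha(\sigma v)=\tau_\alpha(w+\sigma v)\quad\text{for all roots $\alpha$ and all }\sigma\in\mathcal W,$$
and by continuity this also holds for their limits. Hence the decomposition $y=w(y)+v(y)$ of a point $y\in\Sigma$ is determined by the conditions $w(y)\in\mf a'$ and $\alpha(v(y))=\tau_\alpha(y)$. By (a), $v$ and $w$ are smooth maps on $\Sigma$. The formula
$$y_\sigma=w(y)+\sigma v(y)$$
defines a smooth action of $\mathcal W$ on $\Sigma$, with $w(y_\sigma)=w(y)$ and $v(y_\sigma)=\sigma v(y)$. Moreover $S$ is the union of the sets $w(y)+\Phi v(y)$, $y\in\Sigma$.

Given $y\in\Sigma$ and $Z\in\mf a'$, choose $\sigma$ so that $\sigma v(y)$ and $Z$ lie in one closed chamber. By (a), $\xi_{y_\sigma}(\alpha^\vee)$ has the sign of $\alpha(\sigma v(y))$. In an irreducible root system, a nonzero dominant vector is a combination of the simple coroots with strictly positive coefficients. Therefore
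\begin{equation}\label{pos}
\xi_{y_\sigma}(Z)\geq0,
\end{equation}
with equality only if $Z$ lies in the sum of those irreducible factors of $\mf a'$ in which $v(y)$ has zero component.

We first show that $v$ is an immersion. Suppose $Z\in T_y\Sigma$ and $dv(Z)=0$. Then $Z=dw(Z)\in\mf a'$, and the differential of $y\mapsto y_\sigma$ sends $Z$ to $Z$. So $\xi_{y_\sigma}(Z)=0$ for every $\sigma$. By the equality case of \eqref{pos}, $Z$ is a combination of coroots $\alpha^\vee$ with $\tau_\alpha(y)=0$. For these roots $d\tau_\alpha(Z)=\alpha(dv(Z))=0$, so $g_y(Z,\alpha^\vee)=0$ by (b). Thus $g_y(Z,Z)=0$, and $Z=0$.

Next we prove convexity. By \eqref{pos}, no $Z\in\mf a'$ is negative on all the $\xi_{y_\sigma}$. So there are $c_\sigma\geq0$ with sum $1$ such that $\sum c_\sigma\xi_{y_\sigma}$ vanishes on $\mf a'$. Put $\eta=\sum c_\sigma\,\xi_{y_\sigma}\circ\sigma\in\mf a^*$. For all $y'\in\Sigma$ we have
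$$\eta(v(y'))=\sum_\sigma c_\sigma\,\xi_{y_\sigma}(y'_\sigma).$$
Each function $y'\mapsto\xi_{y_\sigma}(y'_\sigma)$ attains its maximum $1$ only at $y'=y$, and this maximum is nondegenerate. So $v$ is an embedding, and at each of its points $v(\Sigma)$ has a supporting hyperplane $\eta=1$ with nondegenerate contact. It follows that $v(\Sigma)$ is a strongly convex hypersurface surrounding $0$. It is thus the indicatrix of a $\mathcal W$-invariant Minkowski norm $F_0$ on $\mf a$, and $\omega=w\circ v^{-1}$ is a smooth $\mathcal W$-invariant map on it.

Extend $\omega$ homogeneously. By the smooth Chevalley theorem \cite{Da}, a smooth $\mathcal W$-invariant function on $\mf a$ extends to a smooth $\Phi$-invariant function on $V$. Cutting off near $0$, we obtain $\Phi$-invariant extensions of $F_0$ and $\omega$ which are smooth on $V\setminus\{0\}$.

It remains to check that $F_0$ is strongly convex on $V$ (compare \cite{Sz}). Let $f=\frac12F_0^2$, and let $u\in\mf a$ be regular. Since $\nabla f$ is equivariant and maps $\mf a$ to $\mf a$, the Hessian of $f$ at $u$ preserves $\mf a$, and acts on the root space of $\alpha$ as the scalar $\alpha(\nabla f(u))/\alpha(u)$. This scalar is the mean, over the segment from $u-\alpha(u)\alpha^\vee$ to $u$, of the second derivative of $f$ in the unit direction of $\alpha^\vee$. So the positive lower bound for the Hessian of $f|_{\mf a}$ is also a lower bound for the Hessian of $f$ at all regular points, and by continuity on $V\setminus\{0\}$. This completes the proof of Lemma \ref{smooth}.

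\end{document}
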